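\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\parindent0cm
\parskip0.6ex

\title[Triple-Point Defective Surfaces]{Triple-Point Defective Surfaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $L$ be a very ample line bundle on a surface $S$ for which a general
  triple point imposes too few conditions on $|L|$. Chiantini and Markwig
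  proved that $S$ is then ruled by lines, provided that $L-K$ is very ample,
  $(L-K)^2>16$ and $S$ is regular, and they later relaxed these hypotheses.
  We give a short proof which works on the blow-up of a single very general
  point. It does not need regularity, and in place of the very ampleness of
  $L-K$ it uses only that $L-K$ is ample and effective.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix a smooth complex projective surface $S$ with canonical class $K$, and we
embed it by a \emph{very ample} class $L$. We put $M=L-K$. A \emph{curve} is
always reduced and irreducible, and a \emph{line} is a curve $C\subset S$ with
$L.C=1$.

The interpolation problem asks how many conditions general multiple points
impose on $|L|$. One double point always imposes three. One triple point $p$
should impose six, that is, the map
\begin{equation}\label{eq:jet}
  j_p:H^0(S,L)\longrightarrow L\otimes\ko_{S,p}/\m_p^3
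\end{equation}
should have maximal rank. This can fail.

\begin{example}\label{ex:scroll}
  Suppose that $\rho:S\to T$ is a morphism onto a smooth curve whose fibres are
  all lines. Let $q\in S$ be any point and let $F$ be the fibre through $q$.
  Since $L$ has degree one on $F$, the map $j_q$ is not surjective.

  Moreover, every $H\in|L-3q|$ contains $2F$. Indeed, $H.F=1<\mult_q(H)$ shows
  that $H-F$ is effective, and then $(H-F).F=1<\mult_q(H-F)$ shows that $H-2F$
  is effective.\hfill$\Box$
\end{example}

\begin{definition}[\cite{ChM07a}]\label{def:tpd}
  The pair $(S,L)$ is \emph{triple-point defective} if a general point $p\in S$
  satisfies
  \begin{displaymath}
    \dim|L-3p|>\max\{-1,\dim|L|-6\}.
  \end{displaymath}
\end{definition}

The main theorem of Chiantini and Markwig in \cite{ChM07a} says that
Example~\ref{ex:scroll}, with $T=\pp^1$, accounts for all triple-point defective
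pairs such that $S$ is regular, $M$ is very ample and $M^2>16$. They removed the
regularity in \cite{ChM07b}, and in \cite{ChM09} they only require $M$ to be
ample and base-point-free. The following statement contains these three
versions.

\begin{theorem}\label{thm:main}
  Let $L$ be very ample, and let $M=L-K$ be ample with $|M|\neq\emptyset$ and
  $M^2>16$. Suppose that $(S,L)$ is triple-point defective.

  Then there is a morphism $\rho:S\to T$ onto a smooth curve all of whose fibres
  are lines, and $T=\pp^1$ if $S$ is regular. For every $q\in S$, each divisor
  in $|L-3q|$ contains the fibre through $q$ with multiplicity at least two.
\end{theorem}

The proofs in \cite{ChM07a} and \cite{ChM09} follow Reider's method
\cite{Rei88}, in the form given to it in \cite{BFS89}. They classify the
complete intersections inside the equimultiplicity scheme of a triple point,
attach to these an unstable rank two bundle, and obtain a divisor $B_p$ through
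$p$. They then let $p$ vary and show that the family of the $B_p$ has no fixed
part, which in \cite{ChM07a} takes seventeen cases. Finally the lengths three
and four are treated separately. In \cite{ChM07b} the latter is excluded by a
study of surfaces with two elliptic fibrations.

We also use Bogomolov's instability theorem, but none of these steps. We fix one
very general point $p$ and blow it up. The bundle is then an extension of two
line bundles, so that no zero-dimensional scheme has to be classified. It yields
a divisor $B$ with $M.B\leq3\mult_p(B)$ and $M.B\leq6$. On the other hand, every
curve through $p$ of $M$-degree at most six is smooth at $p$ and has $M$-degree
at least three. This leaves no room for components of $B$ away from $p$, so the
question of a fixed part never arises. Restricting the extension to a component
of $B$ shows that this component is a line.

The tools are known, and our contribution is the way they are combined.
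Proposition~\ref{prop:extension} is Mumford's argument for deducing Ramanujam's
vanishing theorem from Bogomolov's theorem (see \cite{Rei78}), and its use on a
blow-up follows Sakai \cite{Sak90}. Lemma~\ref{lem:general}\,(b) is the case of
multiplicity two of an inequality of Xu \cite[Lemma~1]{Xu95}, which refines
\cite{EiL93}; see also \cite{KSS08}. We include proofs of both.
Example~\ref{ex:scroll} and the idea of recognising the fibres by their flexes
come from \cite[Sections~1 and~6]{ChM07a}.

Section~\ref{sec:curves} describes the curves of small degree through a very
general point. Section~\ref{sec:construction} constructs the divisor $B$, and
Section~\ref{sec:ruled} puts the two together.

\section{Curves Through a Very General Point}\label{sec:curves}

\begin{center}
  \fbox{\parbox{11cm}{\centering\emph{For the rest of the paper $M$ is ample,
        $M^2\geq17$,\\ and a divisor $M_0\in|M|$ is fixed.}}}
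\end{center}
\medskip

By the Hodge Index Theorem every divisor $B$ on $S$ satisfies
\begin{equation}\label{eq:hodge}
  B^2\leq\frac{(M.B)^2}{M^2}\leq\frac{(M.B)^2}{17}.
\end{equation}

A smooth point $q$ of a curve $C$ is a \emph{flex} if $H^0(S,L)$ does not surject
onto $H^0(L|_{3q})$, where $3q$ is taken as a divisor on $C$. In characteristic
zero a curve which is not a line has only finitely many flexes.

Let $\kh$ be the open part of the Hilbert scheme of $S$ which parametrises
curves. It has countably many components, and its tangent space at $C$ is
$H^0(\ko_C(C))$. In $\kh\times S$ we consider the locally closed sets
\begin{align*}
  \Sigma_0&=\{(C,q)\;|\;q\in C\},\\
  \Sigma_1&=\{(C,q)\;|\;q\mbox{ is a singular point of }C\},\\
  \Sigma_2&=\{(C,q)\;|\;q\mbox{ is a flex of $C$, and $C$ is not a line}\}.
\end{align*}
The fibres of $\Sigma_0\to\kh$ have dimension one, and those of
$\Sigma_1\to\kh$ and $\Sigma_2\to\kh$ are finite.

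We call $p\in S$ \emph{very general} if it lies neither on $M_0$ nor in the image
of an irreducible component of dimension at most one of some $\Sigma_i$. The
excluded points lie on countably many curves, so every non-empty Zariski open
subset of $S$ contains a very general point.

\begin{lemma}\label{lem:general}
  Let $C$ be a curve through a very general point $p$.
  \begin{enumerate}
  \item $C^2\geq0$, and if $C^2=0$, then $\ko_C(C)$ is trivial.
  \item If $C$ is singular at $p$, then $C^2\geq3$.
  \item If $p$ is a flex of $C$ and $C^2=0$, then $C$ is a line.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The pair $(C,p)$ lies on a component of $\Sigma_0$ of dimension at least
  two. Hence $\kh$ has positive dimension at $C$, and $\ko_C(C)$ has a non-zero
  section.

  (b) The pair $(C,p)$ lies on a component $\Sigma$ of $\Sigma_1$ of dimension at
  least two. As $C^2$ is constant along $\Sigma$, we may replace $(C,p)$ by a
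  general point of $\Sigma$. There $\Sigma$ is smooth and $\Sigma\to\kh$ is an
  immersion, so the tangent space of $\Sigma$ maps onto a subspace
  $U\subseteq H^0(\ko_C(C))$ with $\dim U\geq2$.

  Take an arc $(C_t,p_t)$ in $\Sigma$ starting at $(C,p)$, with local equations
  $g(z,t)$ for $C_t$. The corresponding section in $U$ is locally
  $\partial_tg(z,0)$. Differentiating $g(p_t,t)=0$ and using
  $\partial_zg(p,0)=0$, we find $\partial_tg(p,0)=0$. So all sections in $U$
  vanish at $p$, and we can choose a non-zero one which also vanishes at a
  second point of $C$. Its zero scheme has length $C^2$, and thus
  $C^2\geq\mult_p(C)+1\geq3$.

  (c) Otherwise $(C,p)$ lies on a component of $\Sigma_2$ of dimension at least
  two. Then $h^0(\ko_C(C))\geq2$, which contradicts (a).
\end{proof}

\begin{proposition}\label{prop:curves}
  Let $C$ be a curve through a very general point $p$ with $M.C\leq6$. Then $C$
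  is smooth at $p$ and $M.C\geq3$.

  If $M.C=3$, then $\ko_C(C)$ is trivial. If in addition
  $\ko_C(M)\cong\ko_C(3p)$, then $C$ is a line.
\end{proposition}

\begin{proof}
  By \eqref{eq:hodge} we have $C^2\leq2$, so $C$ is smooth at $p$ by
  Lemma~\ref{lem:general}\,(b).

  Suppose now that $M.C\leq3$. Then \eqref{eq:hodge} and
  Lemma~\ref{lem:general}\,(a) show that $\ko_C(C)$ is trivial. Since
  $p\notin M_0$, the bundle $\ko_C(M)$ has a non-zero section. Let $\delta$ be
  the zero divisor of any such section; it has degree $M.C>0$. By adjunction
  $L|_C\cong\omega_C(\delta)$, and we get an exact sequence
  \begin{displaymath}
    H^0(L|_C)\longrightarrow H^0(L|_\delta)\longrightarrow H^1(\omega_C)
    \longrightarrow H^1(\omega_C(\delta)).
  \end{displaymath}
  By duality $H^1(\omega_C)\neq0$ and $H^1(\omega_C(\delta))=0$. Therefore
  $H^0(S,L)$ does not surject onto $H^0(L|_\delta)$. As $L$ is very ample,
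  $\delta$ must have degree at least three.

  If we can take $\delta=3p$, then $p$ is a flex of $C$, and $C$ is a line by
  Lemma~\ref{lem:general}\,(c).
\end{proof}

\section{The Construction on the Blow-Up}\label{sec:construction}

We use Bogomolov's theorem in the following form (see
\cite[Theorem~4.2]{Laz97}). \emph{If $\ke$ is a rank two bundle on a smooth
complex projective surface with $c_1(\ke)^2>4c_2(\ke)$, then there are a divisor
$A$ and a map $\ko(A)\to\ke$, vanishing at only finitely many points, such that
$(2A-c_1(\ke)).H>0$ for all ample $H$.} In the limit, $(2A-c_1(\ke)).H\geq0$ for
all nef $H$.

\medskip
\begin{center}
  \fbox{\parbox{11cm}{\centering\emph{In this section $p$ is any point at which
        $j_p$ is not surjective.}}}
\end{center}
\medskip

Let $\pi:X\to S$ be the blow-up of $p$, with exceptional curve $E$, and set
\begin{displaymath}
  N=\pi^*M-4E,\qquad\mbox{so that}\qquad K_X+N=\pi^*L-3E,\quad N^2=M^2-16>0.
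\end{displaymath}

\begin{proposition}\label{prop:extension}
  There is an effective divisor $D\neq0$ on $X$ with $\pi^*M.D\leq M^2/2$, such
  that $\ko_\Gamma(D-N)$ has a non-zero section for every irreducible component
  $\Gamma$ of $D$.
\end{proposition}

\begin{proof}
  Since $j_p$ is not surjective, $H^1(S,L\otimes\m_p^3)\neq0$. As
  $\pi_*\ko_X(-3E)=\m_p^3$, this group injects into $H^1(X,K_X+N)$. By Serre
  duality $H^1(X,-N)\neq0$, so there is a non-split extension
  \begin{equation}\label{eq:extension}
    0\longrightarrow\ko_X\longrightarrow\ke\longrightarrow\ko_X(N)\longrightarrow0.
  \end{equation}
  Here $c_1(\ke)^2=N^2>0=c_2(\ke)$. Let $\ko_X(A)\to\ke$ be given by Bogomolov's
  theorem. Since $\pi^*M$ is nef, we have $\pi^*M.A\geq M^2/2$, and so $-A$ is
  not effective. Hence the composition $\ko_X(A)\to\ko_X(N)$ is non-zero. Its
  zero divisor $D\in|N-A|$ satisfies $\pi^*M.D\leq M^2/2$, and $D\neq0$ because
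  \eqref{eq:extension} does not split.

  On a component $\Gamma$ of $D$ the map $\ko_\Gamma(A)\to\ke|_\Gamma$ is
  non-zero, while its composition with $\ke|_\Gamma\to\ko_\Gamma(N)$ vanishes. It
  therefore factors through $\ko_\Gamma$, which gives a non-zero section of
  $\ko_\Gamma(-A)=\ko_\Gamma(D-N)$.
\end{proof}

We write $D=\pi^*B-mE$, where $B=\pi_*D$ is effective and $m\leq\mult_p(B)$ is an
integer, and we put $d=M.B\leq M^2/2$. Proposition~\ref{prop:extension} implies
$(D-N).D\geq0$, which reads
\begin{equation}\label{eq:key}
  d-B^2\leq m(4-m).
\end{equation}

\begin{lemma}\label{lem:degree}
  $0<d\leq\min\{6,3m\}$.
\end{lemma}

\begin{proof}
  If $B=0$, then $m<0$, which contradicts \eqref{eq:key}. Thus $d>0$. The
  function $\varphi(t)=t-t^2/M^2$ is positive and increasing for
  $0<t\leq M^2/2$, and \eqref{eq:hodge} and \eqref{eq:key} give
  \begin{displaymath}
    0<\varphi(d)\leq m(4-m).
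  \end{displaymath}
  So $m\in\{1,2,3\}$, and the right hand side is $4$ for $m=2$ and $3$
  otherwise. Since $\varphi(7)\geq\frac{70}{17}>4$ and
  $\varphi(4)\geq\frac{52}{17}>3$, we get $d\leq6$ for $m=2$ and $d\leq3$
  otherwise.
\end{proof}

\section{The Ruling}\label{sec:ruled}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Definition~\ref{def:tpd} we can choose a very general point $p$ at which
  $j_p$ is not surjective. Let $D$, $B$, $m$ and $d$ be as in
  Section~\ref{sec:construction}, and let $C_1,\dots,C_k$ be the components of
  $B$ through $p$, repeated according to their multiplicities.

  Since $d\leq6$, Proposition~\ref{prop:curves} shows that each $C_i$ is smooth
  at $p$ with $M.C_i\geq3$. In particular $k=\mult_p(B)\geq m$, and by
  Lemma~\ref{lem:degree}
  \begin{displaymath}
    3m\leq3k\leq M.C_1+\dots+M.C_k\leq d\leq3m.
  \end{displaymath}
  Equality holds throughout. As $M$ is ample and $0<d\leq6$, this means
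  \begin{displaymath}
    B=C_1+\dots+C_m,\qquad m\in\{1,2\},\qquad M.C_i=3,
  \end{displaymath}
  and $\ko_{C_i}(C_i)$ is trivial by Proposition~\ref{prop:curves}. If $m=2$,
  then \eqref{eq:key} and \eqref{eq:hodge} give
  $2\leq B^2=2\,C_1.C_2\leq\frac{36}{17}$. Hence $C_1.C_2=1$, so the two curves
  are distinct and meet transversally in the single point $p$. For both values
  of $m$ the curve $C=C_1$ therefore satisfies
  \begin{displaymath}
    \ko_C(B)\cong\ko_C\big((m-1)p\big).
  \end{displaymath}

  The strict transform $\Gamma$ of $C$ is a component of $D$. Since $C$ is smooth
  at $p$, the map $\pi$ identifies $\Gamma$ with $C$ and $E|_\Gamma$ with $p$. As
  $D-N=\pi^*(B-M)+(4-m)E$, we obtain
  \begin{displaymath}
    \ko_\Gamma(D-N)\cong\ko_C(3p)\otimes\ko_C(-M).
  \end{displaymath}
  This bundle has degree zero, and it has a non-zero section by
  Proposition~\ref{prop:extension}. So it is trivial, and by
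  Proposition~\ref{prop:curves} the curve $C$ is a line with $C^2=0$.

  If $S$ is regular, the sequence $0\to\ko_S\to\ko_S(C)\to\ko_C\to0$ shows that
  $|C|$ is a base-point-free pencil, so $C$ is a fibre of a morphism
  $\rho:S\to\pp^1$. On an arbitrary $S$, a smooth rational curve of
  self-intersection zero is a fibre of a morphism $\rho:S\to T$ onto a smooth
  curve by \cite[Proposition~V.4.3]{BHPV04}. In either case every fibre has
  $L$-degree $L.C=1$ and is thus a line. The assertion on $|L-3q|$ was proved in
  Example~\ref{ex:scroll}.
\end{proof}

\begin{remark}
  The proof uses defectivity only to find one very general point at which $j_p$
  is not surjective. Together with Example~\ref{ex:scroll} it shows, under our
  assumptions on $L$ and $M$, that $j_p$ is surjective for general $p$ if and
  only if $S$ has no morphism onto a curve whose fibres are lines. In this form
  the bound $M^2>16$ is sharp, as one sees from $(\pp^2,\ko_{\pp^2}(1))$, where
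  $M^2=16$.
\end{remark}

\end{document}
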